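\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\B{\mathbb B}
\def\F{\mathcal F}
\def\eps{\varepsilon}
\def\dimH{\dim_{\rm H}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Normal numbers in Pisot Cantor sets]{On normal numbers in Pisot Cantor sets\\ and a problem of Mend\`es France}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta>2$ be a Pisot number and let $C_\theta$ be the symmetric Cantor set with dissection ratio $1/\theta$. We disprove the conjecture, going back to Mend\`es France (1967), that there is no $x\in C_\theta$ for which $(\theta^nx)$ is uniformly distributed modulo one. It fails for $\theta=1+\sqrt3$, and for a positive proportion of the Pisot numbers of each degree $d\ge2$. The proof combines the criterion of Davenport, Erd\H{o}s and LeVeque with a one-bit quantization scheme run backwards in time.

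As an application, we show that the Hausdorff dimension of the set of such $x$ can be any prescribed fraction less than one of $\dimH C_\theta$, or more, although it never equals $\dimH C_\theta$. In the other direction, the conjectured statement holds for almost all quadratic Pisot numbers with a positive conjugate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pisot Cantor sets}
For a real number $\theta>2$, the \textbf{symmetric Cantor set} with dissection ratio $1/\theta$ is
$$
C_\theta=\Bigl\{(\theta-1)\sum_{k=1}^\infty \eps_k\theta^{-k}:\ \eps_k\in\{0,1\}\Bigr\}\subset[0,1].
$$
Its Hausdorff dimension is $\log2/\log\theta$. Taking the digits $\eps_k$ independent and fair gives the \textbf{natural measure} on $C_\theta$.

A \textbf{Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates lie in the open unit disc. By the theorem of Salem and Zygmund (see \cite{Sa}), $C_\theta$ is a set of uniqueness for trigonometric series exactly when $\theta$ is a Pisot number. In that case no probability measure $\mu$ on $C_\theta$ has a Fourier transform
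$$
\widehat\mu(\xi)=\int e(-\xi x)\,d\mu(x),\qquad e(t)=e^{2\pi it},
$$
that vanishes at infinity. For the natural measure, the failure is already visible along the powers of $\theta$, as Erd\H{o}s observed \cite{Er}.

\subsection{Pointwise normality and the problem of Mend\`es France}
We call $x\in\R$ \textbf{$\theta$-normal} if $(\theta^nx)_{n\ge1}$ is uniformly distributed modulo one, and we write $\B_\theta$ for the set of these numbers. For non-integer $\theta$ this differs from being generic for the map $x\mapsto\theta x\bmod1$. The standard way to find normal numbers in a thin set is the following theorem.

\begin{thm}[\cite{DEL}; see also {\cite[Chapter 1]{Bu}}]\label{DEL}
Let $\mu$ be a Borel probability measure on $\R$ and let $\theta>1$. If
\begin{equation}\label{eq-DEL}
\sum_{M=1}^\infty\frac1{M^3}\sum_{m=1}^M\sum_{n=1}^M\bigl|\widehat\mu\bigl(h(\theta^n-\theta^m)\bigr)\bigr|<\infty
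\end{equation}
for every nonzero integer $h$, then $\mu(\B_\theta)=1$.
\end{thm}

We refer to \eqref{eq-DEL} as the $\mathsf{DEL}$ criterion in base $\theta$. It does not require any uniform decay of $\widehat\mu$. Cassels \cite{Ca} and Schmidt \cite{Sc} found points of $C_3$ that are normal in every integer base other than the powers of $3$. Hochman and Shmerkin \cite{HS} extended this to a large class of fractal measures; see also \cite{BL} for sparse Cantor sets. Lai and Xie \cite{LX} constructed a set of uniqueness of dimension one carrying a measure that satisfies the $\mathsf{DEL}$ criterion in all integer bases.

We are concerned with normality in the one base that should be worst for $C_\theta$, namely $\theta$ itself. For a Pisot number $\theta>2$, consider three statements:
\begin{enumerate}
\item[(A).] $C_\theta\cap\B_\theta=\varnothing$.
\item[(B).] $\dimH(C_\theta\cap\B_\theta)<\dimH C_\theta$.
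\item[(C).] $\B_\theta$ is a null set for the natural measure on $C_\theta$.
\end{enumerate}
Clearly (A)$\Rightarrow$(B)$\Rightarrow$(C). Mend\`es France \cite{MF} proved (C) and raised the problem of proving (A). It appears as Problem 10.61 in Bugeaud's book \cite{Bu}.

\smallskip
\noindent\textbf{Conjecture (Mend\`es France).} \emph{Statement {\rm(A)} holds for every Pisot number $\theta>2$.}
\smallskip

For an integer $\theta$ this is immediate, because $C_\theta$ is then invariant under multiplication by $\theta$ modulo one. A covering argument also gives (A) when $\theta$ is large and its conjugates are small. Stephan \cite{St} has given criteria for (A) and has verified it for $2+\sqrt5$ and $2+\sqrt3$; we quote that preprint from memory and do not use it. We know of no earlier counterexample.

\subsection{Main Results and Contributions}
From now on $\theta>2$ is a Pisot number of degree $d\ge2$, and $\theta_2,\dots,\theta_d$ are its other conjugates. When $d=2$ we write $\lambda=\theta_2$. Our results can be summarized as follows.
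\begin{enumerate}
\item The conjecture is false (Theorem \ref{thm-quad}).
\item It fails in every degree, for a positive proportion of Pisot numbers (Theorem \ref{thm-degree}).
\item Statement (B) always holds, but the relative loss of dimension can be arbitrarily small (Theorem \ref{thm-dim}).
\item In degree two the sign of the conjugate matters: (A) usually holds when $\lambda>0$, even for $\lambda$ near $1$ (Theorem \ref{thm-true}).
\end{enumerate}

\begin{thm}\label{thm-quad}
If $d=2$ and $\lambda\le-1/\sqrt2$, then
$$
\dimH(C_\theta\cap\B_\theta)\ge\frac{\log(1/|\lambda|)}{\log\theta}>0.
$$
In particular, for $\theta=1+\sqrt3$, the $\theta$-normal numbers in $C_\theta$ form a set of Hausdorff dimension greater than $0.31$.
\end{thm}

In statements about density, the Pisot numbers of a fixed degree are ordered by size.

\begin{thm}\label{thm-degree}
For every $d\ge2$ and $\eta>0$ there is $\delta>0$ such that $\dimH(C_\theta\cap\B_\theta)>0$ whenever $\theta$ has degree $d$ and
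$$
\min_{2\le j\le d}|\theta_j|\ge1-\delta,\qquad \sum_{j=2}^d(1-\theta_j)\ge1+\eta.
$$
Consequently, for every $d\ge2$, the counterexamples to the conjecture have positive lower density among the Pisot numbers of degree $d$.
\end{thm}

\begin{thm}\label{thm-dim}
\begin{enumerate}
\item[(i)] We always have $\dimH(C_\theta\cap\B_\theta)<\dimH C_\theta$.
\item[(ii)] If $d=2$ and $\lambda<-15/16$, then
$$
\dimH(C_\theta\cap\B_\theta)\ge\bigl(1-4\sqrt{1-|\lambda|}\bigr)\dimH C_\theta .
$$
\end{enumerate}
\end{thm}

For example, the positive root $\theta$ of $z^2-az-a$, where $a\ge2$ is an integer, has $\lambda<0$ and $1-|\lambda|=1/(\theta+1)$. All these numbers are counterexamples, and the ratio of the two dimensions tends to $1$ as $a\to\infty$.

Part (i) of the next theorem is the standard covering argument. Part (ii) applies beyond its range.

\begin{thm}\label{thm-true}
Let $d=2$. Then $C_\theta\cap\B_\theta=\varnothing$ in each of the following cases:
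\begin{enumerate}
\item[(i)] $\dfrac{\log2}{\log\theta}+\dfrac{\log2}{\log(1/|\lambda|)}<1$;
\item[(ii)] $\lambda>0$, and $s=1/(1-\lambda)$ satisfies $\theta\,|\sin\pi s|\ge48s^3$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-density}
Among the quadratic Pisot numbers, {\rm(A)} holds on a set of lower density at least $3/4$, and fails on a set of lower density at least $(2-\sqrt2)/4=0.146\ldots$. Among those with $\lambda>0$, it holds on a set of density one.
\end{cor}

\subsection{Outline of the Proof}
Put
\begin{equation}\label{eq-p}
p_m=\sum_{j=2}^d(1-\theta_j)\theta_j^m\quad(m\ge0),\qquad
\tau=\max_{m\ge0}|p_m|,\qquad \rho=\max_{2\le j\le d}|\theta_j|.
\end{equation}
The $p_m$ are real and tend to $0$, and $\tau\ge p_0>0$. For a polynomial $H$, let $\|H\|_1$ be the sum of the absolute values of its coefficients. The following theorem is the core of the paper.

\begin{thm}\label{thm-core}
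Suppose that there is a real polynomial $H(z)=\beta_1z+\dots+\beta_Lz^L$ with
\begin{equation}\label{eq-H}
H(\theta_j)=1\qquad(2\le j\le d)
\end{equation}
and
\begin{equation}\label{eq-stable}
\|H\|_1+\frac1\tau\le2.
\end{equation}
Then some probability measure on $C_\theta$ satisfies the $\mathsf{DEL}$ criterion in base $\theta$, and
$$
\dimH(C_\theta\cap\B_\theta)\ge\frac{\log(1/\rho)}{\log\theta}.
$$
\end{thm}

Theorem \ref{thm-quad} follows at once. If $d=2$ and $\lambda<0$, then $\tau=1+|\lambda|$, and we take $H(z)=z/\lambda$. Condition \eqref{eq-stable} becomes $1/|\lambda|+1/(1+|\lambda|)\le2$, which is equivalent to $2\lambda^2\ge1$. For $\theta=1+\sqrt3$ we have $\lambda=1-\sqrt3=-0.732\ldots$, and the lower bound for the dimension is $0.3103\ldots$.

The proof of Theorem \ref{thm-core} has three steps.

\smallskip
\noindent\underline{\it Step I: Later and earlier digits.}
Modulo one, $\theta^nx$ is the sum of a function of the later digits $\eps_{n+1},\eps_{n+2},\dots$ and the linear form $\sum_{m<n}p_m\eps_{n-m}$ in the earlier digits. The first term lies in $C_\theta$, so the equidistribution will have to come from the second.

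\smallskip
\noindent\underline{\it Step II: Planting an infinite convolution.}
We take independent uniform random variables $U_n$ and round them to digits, working from large $n$ to small $n$ and feeding the rounding errors back through $H$. By \eqref{eq-H}, the errors telescope in the linear form of Step I. What remains is $\frac12\sum_mp_mU_{n-m}$, plus a term that depends only on the $U_k$ with $k>n$.

This way of rounding is the greedy $\Sigma\Delta$ quantizer of signal processing, and \eqref{eq-stable} is its classical stability condition \cite{DD,Gu}. For $d=2$ it is a form of the $\beta$-encoder \cite{DDGV}. The use of uniform noise to annihilate all nonzero integer frequencies is familiar from dithering \cite{Sch}.

\smallskip
\noindent\underline{\it Step III: Passing the $\mathsf{DEL}$ criterion from one factor to the whole.}
A similar step appears in Lai and Xie \cite[Step III]{LX}. They verify the $\mathsf{DEL}$ criterion for an infinite convolution through the product formula for its Fourier transform. Since convolving with a probability measure cannot increase the modulus of a Fourier transform, they may then convolve with an arbitrary second measure. Our measure is not itself defined as a convolution. However, by Step II, the law of each $(\theta^n-\theta^m)x$ modulo one has an explicit infinite convolution as a factor, up to a small error. That factor alone gives \eqref{eq-DEL}.

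\smallskip
Section \ref{sec-pre} contains the preliminaries. Theorem \ref{thm-core} is proved in Sections \ref{sec-digits} and \ref{sec-complete}. Theorems \ref{thm-degree}, \ref{thm-dim} and \ref{thm-true} are proved in Sections \ref{sec-degree}, \ref{sec-dim} and \ref{sec-true}. Section \ref{sec-open} lists some open questions.

\section{Preliminaries}\label{sec-pre}

We write $\|t\|$ for the distance from $t$ to $\Z$. For $\eps\in\{0,1\}^{\N}$, let
$$
\Pi(\eps)=(\theta-1)\sum_{k\ge1}\eps_k\theta^{-k}.
$$

\subsection{Cylinders and dimension}
For a word $a\in\{0,1\}^M$, the \emph{cylinder} $[a]$ of level $M$ consists of the points $\Pi(\eps)$ such that $\eps$ begins with $a$. It has diameter $\theta^{-M}$. Distinct cylinders of level $M$ are at distance at least $(\theta-2)\theta^{-M}$. Hence cylinders are open and closed in $C_\theta$, and Hausdorff dimension in $C_\theta$ can be computed using covers by cylinders.

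\begin{lem}\label{lem-mass}
Let $\mu$ be a probability measure on $C_\theta$, and let $0<\gamma<1$ and $A,c>0$. Suppose that, for all $M$ and $K$, every union of $K$ cylinders of level $M$ has measure at most $A(K\gamma^M+e^{-cM})$. Then every Borel set $E\subset C_\theta$ with $\mu(E)=1$ satisfies $\dimH E\ge\log(1/\gamma)/\log\theta$.
\end{lem}

\begin{proof}
Otherwise there is $s>\dimH E$ with $\theta^s\gamma<1$. For every $M_0$ we can cover $E$ by cylinders of level at least $M_0$ so that the $s$-th powers of their diameters sum to at most $1$. Such a cover has at most $\theta^{sM}$ cylinders of level $M$. Thus
$$
1\le A\sum_{M\ge M_0}\bigl((\theta^s\gamma)^M+e^{-cM}\bigr),
$$
which is false for large $M_0$.
\end{proof}

\subsection{Powers of $\theta$ modulo one}
With $C_0=(1-\rho)^{-1}\sum_{j=2}^d|1-\theta_j|$, we have
\begin{equation}\label{eq-tail}
\sum_{m\ge n}|p_m|\le C_0\rho^n\qquad(n\ge0).
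\end{equation}

\begin{lem}\label{lem-trace}
If $x=\Pi(\eps)$ and $n\ge1$, then
$$
\theta^nx\equiv\Pi(\eps_{n+1},\eps_{n+2},\dots)+\sum_{m=0}^{n-1}p_m\eps_{n-m}\pmod1 .
$$
\end{lem}

\begin{proof}
We have
$$
\theta^nx=\Pi(\eps_{n+1},\eps_{n+2},\dots)+\sum_{m=0}^{n-1}(\theta-1)\theta^m\eps_{n-m}.
$$
The difference $(\theta-1)\theta^m-p_m$ is the trace of the algebraic integer $(\theta-1)\theta^m$, so it lies in $\Z$.
\end{proof}

\subsection{A concentration inequality}
We use Azuma's inequality \cite{Az}: if $D_1,\dots,D_M$ are real martingale differences with $|D_i|\le b$, then for $u>0$,
\begin{equation}\label{eq-azuma}
\Prob(D_1+\dots+D_M\ge u)\le\exp\bigl(-u^2/(2Mb^2)\bigr).
\end{equation}
In particular, the same bound holds for the deviation from the mean, in either direction, of a real function of $M$ independent variables that changes by at most $b$ when one variable is changed.

\section{Proof of Theorem \ref{thm-core} (I): Choice of the digits}\label{sec-digits}

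Fix a real polynomial $H(z)=\sum_{i=1}^L\beta_iz^i$ satisfying \eqref{eq-H}. Let $U_n$ and $\omega_n$, $n\in\Z$, be independent random variables, with $U_n$ uniform on $[-1/\tau,1/\tau]$ and $\omega_n$ uniform on $\{-1,1\}$. The signs $\omega_n$ are needed only in Section \ref{sec-dim}. Let $\F_n$ be the $\sigma$-algebra generated by all $U_k$ and $\omega_k$ with $k>n$. Thus $\F_n\subset\F_m$ when $m\le n$.

\begin{de}\label{def-rule}
Let $N\ge1$. A \textbf{digit rule of length $N$} consists of random variables $\sigma_n\in\{-1,1\}$, $n\le N$, and $v_n\in\R$, $n\in\Z$, such that:
\begin{enumerate}
\item[(R1)] $\sigma_n$ and $v_n$ are $\F_{n-1}$-measurable for $n\le N$;
\item[(R2)] $v_n=0$ for $n>N$, and the $v_n$ are bounded by a constant;
\item[(R3)] $\sigma_n=U_n-v_n+\sum_{i=1}^L\beta_iv_{n+i}$ for all $n\le N$.
\end{enumerate}
Its digits are $\eps_n=(1+\sigma_n)/2$ for $n\le N$, and $\eps_n=0$ for $n>N$.
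\end{de}

The index $n$ runs down to $-\infty$ here. The digits with $n\le0$ only serve to make the identity below exact.

\begin{lem}\label{lem-rule}
If \eqref{eq-stable} holds, then there is a digit rule of every length $N$.
\end{lem}

\begin{proof}
Put $v_n=0$ for $n>N$. For $n=N,N-1,N-2,\dots$ in turn, define
$$
w_n=U_n+\sum_{i=1}^L\beta_iv_{n+i},\qquad \sigma_n=\sgn(w_n),\qquad v_n=w_n-\sigma_n,
$$
where $\sgn(0)=1$. Then (R1) and (R3) hold. If $|v_k|\le1$ for all $k>n$, then $|w_n|\le1/\tau+\|H\|_1\le2$, and so $|v_n|=\bigl||w_n|-1\bigr|\le1$. By induction, (R2) holds.
\end{proof}

Given a digit rule, define
$$
W_n=\sum_{m\ge0}p_m\eps_{n-m},\qquad Z_n=\frac12\sum_{m\ge0}p_mU_{n-m}.
$$
The law of $Z_n$ is an infinite convolution of uniform distributions, and $Z_n$ is independent of $\F_n$. The next proposition shows that this law is a convolution factor of the law of $W_n$.

\begin{pro}\label{pro-factor}
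For every digit rule of length $N$ and every $n\le N$, the random variable $W_n-Z_n$ is $\F_n$-measurable.
\end{pro}

\begin{proof}
By (R3),
$$
2(W_n-Z_n)-\sum_{m\ge0}p_m=\sum_{k\le n}p_{n-k}(\sigma_k-U_k)
=\sum_{k\le n}p_{n-k}\Bigl(-v_k+\sum_{i=1}^L\beta_iv_{k+i}\Bigr).
$$
The series converges absolutely by (R2) and \eqref{eq-tail}, so we may collect terms. For $l\le n$, the coefficient of $v_l$ is
$$
-p_{n-l}+\sum_{i=1}^L\beta_ip_{n-l+i}
=\sum_{j=2}^d(1-\theta_j)\theta_j^{\,n-l}\bigl(H(\theta_j)-1\bigr)=0 .
$$
What is left is a linear combination of $v_{n+1},\dots,v_{n+L}$ with constant coefficients. These variables are $\F_n$-measurable by (R1) and (R2).
\end{proof}

\section{Proof of Theorem \ref{thm-core} (II): Completion of the proof}\label{sec-complete}

Suppose that a digit rule of length $N$ is given for each $N\ge1$. Let $\mu_N$ be the law of $x=\Pi(\eps_1,\eps_2,\dots)$ under that rule. Let $\mu$ be any weak$^*$ limit point of $(\mu_N)$. Since $C_\theta$ is compact, $\mu$ is a probability measure on $C_\theta$.

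\begin{pro}\label{pro-mu}
\begin{enumerate}
\item[(i)] For all integers $h\ne0$ and $1\le m<n$,
\begin{equation}\label{eq-corr}
\bigl|\widehat\mu\bigl(h(\theta^n-\theta^m)\bigr)\bigr|\le\frac{2C_0}{\tau}\rho^{n-m}+4\pi C_0|h|\rho^m .
\end{equation}
Consequently, $\mu$ satisfies the $\mathsf{DEL}$ criterion in base $\theta$, and $\mu(\B_\theta)=1$.
\item[(ii)] Every cylinder of level $M$ has $\mu$-measure at most $2C_0\rho^M$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix $i_0\ge0$ with $|p_{i_0}|=\tau$.

(i). It suffices to prove \eqref{eq-corr} for $\mu_N$ with $N\ge n$. For $1\le k\le N$ put
$$
X_k=\Pi(\eps_{k+1},\eps_{k+2},\dots)+W_k .
$$
By Lemma \ref{lem-trace} and \eqref{eq-tail}, $\|\theta^kx-X_k\|\le C_0\rho^k$. Therefore
\begin{equation}\label{eq-replace}
\bigl|\widehat{\mu_N}\bigl(h(\theta^n-\theta^m)\bigr)\bigr|\le\bigl|\E\,e\bigl(h(X_n-X_m)\bigr)\bigr|+4\pi C_0|h|\rho^m .
\end{equation}
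By (R1) and Proposition \ref{pro-factor}, $X_k-Z_k$ is $\F_k$-measurable. The terms of $Z_n$ that involve $U_{m+1},\dots,U_n$ are $\F_m$-measurable. Hence
$$
X_n-X_m=V+\frac12\sum_{i\ge0}(p_{n-m+i}-p_i)U_{m-i},
$$
where $V$ is $\F_m$-measurable and thus independent of the series.

Write $\sinc t=\sin(\pi t)/(\pi t)$, so that $\E\,e(tU_k/2)=\sinc(t/\tau)$. Discarding the factor that comes from $V$, and then all but one of the remaining factors, we obtain
$$
\bigl|\E\,e\bigl(h(X_n-X_m)\bigr)\bigr|
\le\prod_{i\ge0}\Bigl|\sinc\frac{h(p_{n-m+i}-p_i)}{\tau}\Bigr|
\le\bigl|\sinc\bigl(h(1-u)\bigr)\bigr|,
$$
where $u=p_{n-m+i_0}/p_{i_0}$. If $|u|\le1/2$, then, since $h$ is a nonzero integer,
$$
\bigl|\sinc\bigl(h(1-u)\bigr)\bigr|=\frac{|\sin\pi hu|}{\pi|h|\,|1-u|}\le2|u| .
$$
If $|u|>1/2$, the same bound is trivial. By \eqref{eq-tail}, $|u|\le C_0\rho^{n-m}/\tau$. Together with \eqref{eq-replace}, this proves \eqref{eq-corr}.

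Summing \eqref{eq-corr} and adding the diagonal terms gives
$$
\sum_{m=1}^M\sum_{n=1}^M\bigl|\widehat\mu\bigl(h(\theta^n-\theta^m)\bigr)\bigr|=O(|h|M).
$$
So \eqref{eq-DEL} holds, and Theorem \ref{DEL} applies.

(ii). Cylinders are open and closed in $C_\theta$, so it suffices to treat $\mu_N$ with $N\ge M$. If $x\in[a]$, where $a=a_1\cdots a_M$, then by \eqref{eq-tail}
$$
\Bigl|W_M-\sum_{m=0}^{M-1}p_ma_{M-m}\Bigr|\le C_0\rho^M .
$$
By Proposition \ref{pro-factor}, $W_M$ is the sum of $\frac12p_{i_0}U_{M-i_0}$ and a variable independent of it. The first summand is uniform on $[-\frac12,\frac12]$, so $W_M$ has a density bounded by $1$. Hence $\mu_N([a])\le2C_0\rho^M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-core}]
Use the digit rules of Lemma \ref{lem-rule}. By Proposition \ref{pro-mu}(i), $\mu$ satisfies the $\mathsf{DEL}$ criterion and gives full measure to the Borel set $C_\theta\cap\B_\theta$. The dimension bound follows from Proposition \ref{pro-mu}(ii) and Lemma \ref{lem-mass} with $\gamma=\rho$.
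\end{proof}

\section{Proof of Theorem \ref{thm-degree}}\label{sec-degree}

Let $\mathcal G$ be the space of monic real polynomials $g$ of degree $d-1$ with $g(0)\ne0$. For $g\in\mathcal G$ define
$$
\Lambda(g)=\inf\bigl\{\|H\|_1:\ H\in\R[z],\ H(0)=0,\ g\text{ divides }1-H\bigr\}.
$$
For $g=(z-1)^{d-1}$, explicit polynomials $H$ with $\|H\|_1$ close to $1$ were constructed by G\"unt\"urk \cite{Gu}. A duality argument handles all the cases we need.

\begin{lem}\label{lem-Lambda}
The function $\Lambda$ is upper semicontinuous on $\mathcal G$. If all roots of $g$ have modulus $1$, then $\Lambda(g)\le1$.
\end{lem}

\begin{proof}
We have $\Lambda(g)=\inf_q\|1-gq/g(0)\|_1$, where $q$ runs over the real polynomials with $q(0)=1$. So $\Lambda$ is an infimum of continuous functions, which proves the first claim.

Suppose that all roots of $g$ have modulus $1$. In the finite-dimensional space $\R[z]/(g)$, let $K$ be the convex hull of $\{\pm z^i:i\ge1\}$. It suffices to show that $1\in cK$ for every $c>1$. If this fails for some $c$, there is a nonzero linear functional $\ell$ separating $1$ from $cK$. The numbers $a_i=\ell(z^i)$ then satisfy
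\begin{equation}\label{eq-sep}
a_0\ge c\sup_{i\ge1}|a_i| .
\end{equation}
Thus $(a_i)_{i\ge0}$ is a bounded solution of the linear recurrence with characteristic polynomial $g$. All roots $\zeta$ of $g$ have modulus $1$, so boundedness excludes nonconstant polynomial coefficients, and $a_i=\sum_\zeta c_\zeta\zeta^i$ with constants $c_\zeta$. By Dirichlet's theorem there are integers $i\ge1$ for which all the $\zeta^i$ are arbitrarily close to $1$. Hence $a_0\le\sup_{i\ge1}|a_i|$. With \eqref{eq-sep}, this forces $a_i=0$ for all $i\ge0$, contradicting $\ell\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-degree}]
For $0\le\delta<1$, let $\mathcal G_\delta$ be the set of $g\in\mathcal G$ with all roots in $\{1-\delta\le|z|\le1\}$. These sets are compact and decrease to $\mathcal G_0$ as $\delta\downarrow0$. By Lemma \ref{lem-Lambda}, the set
$$
\Bigl\{g\in\mathcal G:\ \Lambda(g)<2-\frac1{1+\eta}\Bigr\}
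$$
is open and contains $\mathcal G_0$. It therefore contains $\mathcal G_\delta$ for some $\delta>0$.

If $\theta$ satisfies the hypotheses with this $\delta$, then $\prod_{j=2}^d(z-\theta_j)\in\mathcal G_\delta$ and $\tau\ge p_0\ge1+\eta$. So some $H$ satisfies \eqref{eq-H} and \eqref{eq-stable}, and Theorem \ref{thm-core} applies.

For the density statement, take $\eta=1/2$ and the corresponding $\delta$. Let $g_1=z^{d-1}+r$, where $r\in(1/2,1)$ is so close to $1$ that the roots of $g_1$ lie in the open annulus $1-\delta<|z|<1$. These roots $\zeta$ are simple. The sum $\sum(1-\zeta)$ equals $1+r$ if $d=2$, and $d-1$ if $d\ge3$, so it exceeds $3/2$.

By Rouch\'e's theorem there is $\kappa>0$ with the following property. Let $a>1/\kappa$, and let $g$ be a monic real polynomial of degree $d-1$ whose coefficients are within $\kappa$ of those of $g_1$. Then $g(z)-z^d/a$ has $d-1$ roots $\theta_2,\dots,\theta_d$ in that annulus, and they satisfy $\operatorname{Re}\sum(1-\theta_j)>3/2$. The remaining root is $\theta=a-\sum\theta_j$. It is real and exceeds $2$ when $a$ is large.

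Now suppose that $ag$ has integer coefficients. Then $f(z)=z^d-ag(z)$ is a monic integer polynomial. It is irreducible, because a nonconstant monic integer factor not vanishing at $\theta$ would have a constant term of modulus strictly between $0$ and $1$. So $\theta$ is a Pisot number of degree $d$, and it is a counterexample by the first part.

For each large integer $a$ there are $\gg a^{d-1}$ choices of $g$. This gives $\gg T^d$ distinct counterexamples up to $T$. On the other hand, the minimal polynomial of a Pisot number of degree $d$ up to $T$ has coefficients $O_d(T)$, so there are only $O_d(T^d)$ such numbers.
\end{proof}

\section{Proof of Theorem \ref{thm-dim}}\label{sec-dim}

\subsection{The dimension is never full}
We add a large deviation estimate to the classical infinite product argument of \cite{Er,MF}.

\begin{proof}[Proof of Theorem \ref{thm-dim}(i)]
The sum $\Sigma=\sum_{j\in\Z}\|(\theta-1)\theta^j\|$ is finite, since $(\theta-1)\theta^j\equiv p_j\pmod 1$ for $j\ge0$. Hence the product
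$$
P=\prod_{j\in\Z}\frac{1+e((\theta-1)\theta^j)}2
$$
converges absolutely. No factor vanishes, because $(\theta-1)\theta^j\notin\frac12+\Z$. Indeed, this number is an algebraic integer for $j\ge0$, lies in $(\frac12,1)$ for $j=-1$, and lies in $(0,\frac14]$ for $j\le-2$. So $P\ne0$.

For $a\in\{0,1\}^M$ let $x_a=\Pi(a,0,0,\dots)$ and $S(a)=\sum_{n=1}^Me(\theta^nx_a)$. Choose $a$ uniformly at random. Then
$$
\E\,e(\theta^nx_a)=\prod_{k=1}^M\frac{1+e((\theta-1)\theta^{n-k})}2,
$$
which tends to $P$ as $\min(n,M-n)\to\infty$. Hence $\E S/M\to P$.

Changing one letter of $a$ changes $S(a)$ by at most $2\pi\Sigma$. Apply \eqref{eq-azuma} to $\operatorname{Re}(\overline PS)$. We find $c\in(0,\log2)$ such that, for large $M$, at most $2^Me^{-cM}$ words satisfy $|S(a)|\le|P|M/2$.

If $x\in[a]$, then
$$
\Bigl|\sum_{n=1}^Me(\theta^nx)-S(a)\Bigr|\le2\pi\sum_{n=1}^M\theta^{n-M}\le4\pi .
$$
So each $x\in C_\theta\cap\B_\theta$ lies, for all large $M$, in the cylinder of one of these exceptional words. It follows that $\dimH(C_\theta\cap\B_\theta)\le(\log2-c)/\log\theta$.
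\end{proof}

\subsection{The dimension can be nearly full}
When $\lambda$ is close to $-1$, the rounding errors grow slowly. Most digits can then be chosen by tossing a coin.

\begin{proof}[Proof of Theorem \ref{thm-dim}(ii)]
Put $t=|\lambda|$, $\kappa=1-t<1/16$ and $R=\kappa^{-1/2}>4$. We use $H(z)=z/\lambda$. Here $\tau=1+t$, so $|U_n|\le3/5$.

Fix $N$ and put $v_n=0$ for $n>N$. For $n=N,N-1,\dots$, call $n$ \emph{free} if $|v_{n+1}|\le R$, and \emph{forced} otherwise. Define
$$
\sigma_n=\begin{cases}\omega_n,& n\text{ free},\\ \sgn(v_{n+1}/\lambda),& n\text{ forced},\end{cases}
\qquad v_n=U_n+\frac{v_{n+1}}\lambda-\sigma_n .
$$
Conditions (R1) and (R3) hold. For (R2), we show by induction that $|v_n|\le R+2$. Note that $1/t=1+\kappa/t$ and
$$
\frac{(R+2)\kappa}t=\frac{\sqrt\kappa+2\kappa}{1-\kappa}\le\frac25 .
$$
If $n$ is free, then $|v_n|\le R/t+3/5+1\le R+2$. If $n$ is forced and $|v_{n+1}|\le R+2$, then $|v_n|\le|v_{n+1}|/t-1+3/5\le|v_{n+1}|$. So this is a digit rule. Let $\mu_N$ and $\mu$ be as in Section \ref{sec-complete}. By Proposition \ref{pro-mu}(i), $\mu(C_\theta\cap\B_\theta)=1$.

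We next show that forced indices are rare. Let $\chi_n$ be the indicator of the $\F_n$-measurable event that $n$ is forced. Since $U_n$ and $\omega_n$ are centered and independent of each other and of $\F_n$,
$$
\E(v_n^2\mid\F_n)=\frac{v_{n+1}^2}{t^2}+\E U_n^2+1-\frac{2|v_{n+1}|}t\,\chi_n .
$$
We have $\E U_n^2\le0.12$ and $v_{n+1}^2(t^{-2}-1)\le2(R+2)^2\kappa/t^2\le5.12$. Hence
\begin{equation}\label{eq-drift}
\E(v_n^2\mid\F_n)\le v_{n+1}^2+7-2R\chi_n .
\end{equation}
Let $M\le N$, and put $F_M=\sum_{n=1}^M\chi_n$ and $D_n=v_n^2-\E(v_n^2\mid\F_n)$. Summing \eqref{eq-drift} gives
$$
2RF_M\le7M+(R+2)^2+\sum_{n=1}^MD_n .
$$
The variables $D_M,D_{M-1},\dots,D_1$ are martingale differences bounded by $(R+2)^2$. By \eqref{eq-azuma} with $u=M/2$, there are $A\ge1$ and $c>0$, depending only on $R$, such that
\begin{equation}\label{eq-forced}
\Prob(F_M>4M/R)\le Ae^{-cM}\qquad(1\le M\le N).
\end{equation}

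Fix a word $a\in\{0,1\}^M$. The variable $2^{1-\chi_n}\mathbf 1_{\{\eps_n=a_n\}}$ is $\F_{n-1}$-measurable, and its conditional expectation given $\F_n$ is at most $1$. So the product of these variables over $1\le n\le M$ has expectation at most $1$. Thus, with $\gamma=2^{-(1-4/R)}$,
$$
\Prob\bigl(x\in[a],\ F_M\le4M/R\bigr)\le\gamma^M .
$$
Together with \eqref{eq-forced}, this shows that a union of $K$ cylinders of level $M$ has $\mu_N$-measure at most $K\gamma^M+Ae^{-cM}$ for all $N\ge M$. The same bound holds for $\mu$. Lemma \ref{lem-mass} now gives
$$
\dimH(C_\theta\cap\B_\theta)\ge\Bigl(1-\frac4R\Bigr)\frac{\log2}{\log\theta},
$$
as required.
\end{proof}

\section{Proof of Theorem \ref{thm-true} and Corollary \ref{cor-density}}\label{sec-true}

Let $d=2$ and $x=\Pi(\eps)$. By Lemma \ref{lem-trace},
\begin{equation}\label{eq-quad}
\theta^nx\equiv y_n+z_n\pmod1,\qquad y_n\in C_\theta,\qquad z_n=(1-\lambda)\sum_{m=0}^{n-1}\lambda^m\eps_{n-m}.
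\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-true}]
(i). Every $z_n$ lies in the compact set
$$
K=\Bigl\{(1-\lambda)\sum_{m\ge0}a_m\lambda^m:\ a_m\in\{0,1\}\Bigr\},
$$
whose upper box dimension is at most $\log2/\log(1/|\lambda|)$. So $C_\theta+K$ is a compact set of upper box dimension less than $1$. By \eqref{eq-quad}, the sequence $(\theta^nx)$ is not even dense modulo one.

(ii). Suppose that $x$ is $\theta$-normal, and let $x_n$ be the fractional part of $\theta^nx$. Since $\lambda>0$, we have $z_n\in[0,1)$. Also $\|y_n\|\le1/\theta$. Hence $|x_n-z_n|\le1/\theta$ whenever $1/\theta<x_n<1-1/\theta$, and the remaining indices have density $2/\theta$. For every $\alpha>0$ it follows that
\begin{equation}\label{eq-approx}
\limsup_{M\to\infty}\Bigl|\frac1M\sum_{n=1}^Me(\alpha z_n)-\frac{e(\alpha)-1}{2\pi i\alpha}\Bigr|\le\frac{2\pi\alpha+4}\theta .
\end{equation}
The recursion $z_n=\lambda z_{n-1}+(1-\lambda)\eps_n$ can be written as $sz_n=(s-1)z_{n-1}+\eps_n$. Therefore
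$$
e(sz_n)=e\bigl((s-1)z_{n-1}\bigr).
$$
Apply \eqref{eq-approx} with $\alpha=s$ and with $\alpha=s-1$. Since $e(s)=e(s-1)$, we get
$$
\frac{|\sin\pi s|}{\pi s(s-1)}=\frac{|e(s)-1|}{2\pi}\Bigl(\frac1{s-1}-\frac1s\Bigr)\le\frac{2\pi(2s-1)+8}\theta\le\frac{15s}\theta .
$$
Thus $\theta|\sin\pi s|<48s^3$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-density}]
The quadratic Pisot numbers are the larger roots of the polynomials $z^2-az+b$ with integers $a\ge1$ and $b\ne0$ satisfying $-a\le b\le a-2$. We have $|\theta-a|<1$ and $\lambda=b/\theta=b/a+O(1/a)$. So the conjugates $\lambda$ of the quadratic Pisot numbers up to $T$ become uniformly distributed in $(-1,1)$ as $T\to\infty$.

By Theorem \ref{thm-quad}, (A) fails when $\lambda\le-1/\sqrt2$. These numbers have density $(2-\sqrt2)/4$.

Now let $I$ be a compact subset of the open set
$$
(-\tfrac12,0)\cup\bigl\{\lambda\in(0,1):\ 1/(1-\lambda)\notin\Z\bigr\}.
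$$
By Theorem \ref{thm-true}, (A) holds for all sufficiently large $\theta$ with $\lambda\in I$. This open set has length $3/2$ and has full measure in $(0,1)$. Exhausting it by finite unions of compact intervals proves the other two assertions.
\end{proof}

\section{Discussions and open problems}\label{sec-open}

The conjecture is false, and it remains to describe the set of Pisot numbers for which (A) holds. In degree two, our results settle all but a set of density zero outside the range $-1/\sqrt2<\lambda<-1/2$. We do not claim that the constant $1/\sqrt2$ is optimal.

\smallskip
\noindent{\bf (Qu 1):} For which quadratic Pisot numbers with $-1/\sqrt2<\lambda<-1/2$ does $C_\theta$ contain a $\theta$-normal number?
\smallskip

None of our counterexamples is a unit. Indeed, let $H$ be as in Theorem \ref{thm-core} and put $\Lambda=\|H\|_1$, so that $1<\Lambda<2$. The function $\Lambda(1-H)/(\Lambda^2-H)$ maps the unit disc into itself, vanishes at $\theta_2,\dots,\theta_d$, and equals $1/\Lambda$ at $0$. The Schwarz lemma gives $|\theta_2\cdots\theta_d|\ge1/\Lambda>1/2$. Hence the norm of $\theta$ has modulus greater than $\theta/2>1$.

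\smallskip
\noindent{\bf (Qu 2):} Is there a Pisot unit $\theta>2$ with $C_\theta\cap\B_\theta\ne\varnothing$?
\smallskip

Finally, Theorem \ref{thm-dim} does not determine the dimension for any single counterexample.

\smallskip
\noindent{\bf (Qu 3):} What is $\dimH(C_\theta\cap\B_\theta)$ for $\theta=1+\sqrt3$? By Theorems \ref{thm-quad} and \ref{thm-dim}, it is at least $0.3103\ldots$ and less than $0.6896\ldots$.

\end{document}
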